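\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Barriers for solutions with polynomial growth]{A barrier construction of solutions with polynomial growth to a periodic elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the equation
\[-\Delta u=F'(u)\ \ \mbox{in}\ \R^n\]
with a smooth periodic potential $F$. Wang and Wei proved that solutions at bounded distance from a nonzero linear function are one dimensional, and that for $n=2$, even $F$ and $d\geq2$ there is a solution asymptotic to $\operatorname{Re}z^d$. We give short proofs of both theorems. The second is obtained from one explicit pair of sub- and supersolutions, which also yields the stronger estimate
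\[|u-\operatorname{Re}z^d|\leq C(1+|z|)^{2-d}.\]
In particular the difference is bounded for $d=2,3$, as Wang and Wei conjectured.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Moser \cite{m} extended part of Aubry--Mather theory to the Euler--Lagrange equations of functionals
\[\int_{\R^n}{\mathcal F}(x,u,Du)\,dx,\]
where ${\mathcal F}$ is periodic in $(x,u)$, and is uniformly convex with quadratic growth in $Du$. He considered solutions that minimize the functional under compactly supported perturbations and whose graphs have no self-intersections on the torus. Each of them satisfies
\begin{equation}\label{linear}
|u(x)-\alpha\cdot x|\leq C_0\quad\mbox{for all }x\in\R^n
\end{equation}
with some $\alpha\in\R^n$ and $C_0>0$, and every $\alpha$ occurs. The finer structure of this family was described by Bangert \cite{ba}. For locally minimal solutions we refer to the book of Rabinowitz and Stredulinsky \cite{rs}, and for unbounded solutions of a non-autonomous model to Byeon and Rabinowitz \cite{br}.

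\medskip

Our subject is the autonomous equation
\begin{equation}\label{equation}
-\Delta u=f(u)\ \ \mbox{in}\ \R^n,\qquad f=F',
\end{equation}
where $F$ is smooth and periodic. The aim is to give simpler proofs of the two theorems of Wang and Wei \cite{ww} on this equation. The first one classifies the solutions with the property \eqref{linear}.

\begin{thm}\label{thm1}
If $u\in C^2(\R^n)$ solves \eqref{equation} and satisfies \eqref{linear} with $\alpha\neq0$, then $u(x)=v(\alpha\cdot x)$ for some $v\in C^2(\R)$. The same is true for any bounded Lipschitz function $f$.
\end{thm}

For minimal solutions this is due to Farina and Valdinoci \cite{fv}, and for arbitrary solutions with periodic $f$ it is \cite[Theorem 1.1]{ww}. Like the proof in \cite{ww}, ours is a version of the sliding method \cite{bn,bhm}. The Harnack inequality, which Moser \cite{m} already applied to differences of translates, takes the place of the compactness argument.

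It is natural to replace $\alpha\cdot x$ by other harmonic functions. The following question of Byeon and Rabinowitz is recorded in \cite{ww}; we state it for \eqref{equation}.

\medskip

\noindent{\em Question: does every harmonic function on $\R^n$ lie at bounded distance from a solution?}

\medskip

The main theorem gives a positive answer for homogeneous harmonic polynomials of degree at least two in the plane, when $F$ is even. We write $z=x+iy$.

\begin{thm}\label{thm2}
Suppose that $n=2$ and that $F$ is even. Let $d\geq2$ be an integer and $\varphi(z)=\operatorname{Re}z^d$. Then \eqref{equation} has a smooth solution $u$ with the same sign as $\varphi$ at every point, with the symmetries
\begin{equation}\label{sym}
u(\bar z)=u(z),\qquad u(e^{i\pi/d}z)=-u(z),
\end{equation}
and such that, for a constant $C$ depending only on $d$ and $F$,
\begin{equation}\label{est}
|u(z)-\varphi(z)|\leq C(1+|z|)^{2-d}\quad\mbox{for all }z.
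\end{equation}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.2]{ww} the exponent is $\frac32$ for $d\geq2$ and $2-\frac d2$ for $d\geq3$. Both bounds follow from \eqref{est}. So does the boundedness of $u-\varphi$ for $d=2,3$, which was conjectured in \cite[Remark 1.3]{ww}.
\end{rmk}

\begin{rmk}
The proof in \cite{ww} compares energy minimizers with their harmonic replacements at all dyadic scales, and then improves the error by a Fourier expansion and oscillatory integral estimates. From that proof we keep only the reduction to a sector by odd reflection. All the estimates are replaced by one computation. If $h''=-f$, then adding $h(\Phi)/|\nabla\Phi|^2$ to a function $\Phi$ cancels the term $f(\Phi)$ in the equation. For $\Phi$ close to $\varphi$ the remaining error is $O(|z|^{-d})$, and in a sector it can be absorbed by a superharmonic function of size $|z|^{2-d}$.

The added term is a corrector in the sense of homogenization, and we use it in the spirit of Evans' perturbed test functions \cite{e}. See \cite{im,cdn} for the homogenization of equations that oscillate in the unknown $u$. No result of these papers is needed here.
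\end{rmk}

Section 2 contains the proof of Theorem \ref{thm1}, and Section 3 that of Theorem \ref{thm2}. Only standard facts on linear elliptic equations \cite{gt} are assumed.

\section{Proof of Theorem \ref{thm1}}

Since $u-\alpha\cdot x$ and its Laplacian are bounded, so is $\nabla u$, by the interior gradient estimate. Hence
\[m(\xi):=\inf_{x\in\R^n}\big(u(x+\xi)-u(x)\big)\]
is a continuous function of $\xi\in\R^n$. By \eqref{linear}, $m(\xi)\geq\alpha\cdot\xi-2C_0$.

We claim that $m$ has no zero in the half space $H=\{\alpha\cdot\xi>0\}$. Suppose that $\xi\in H$ and $m(\xi)=0$, and fix an integer $N$ with $N\alpha\cdot\xi\geq2C_0+1$. The function $w=u(\cdot+\xi)-u$ is nonnegative and solves $\Delta w+c(x)w=0$ with $|c|\leq\operatorname{Lip}(f)$. By the Harnack inequality \cite[Theorem 8.20]{gt}, there is a constant $K$ such that $w(x')\leq Kw(x)$ whenever $|x'-x|\leq N|\xi|$. Therefore, for every $x$,
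\[1\leq u(x+N\xi)-u(x)=\sum_{j=0}^{N-1}w(x+j\xi)\leq NKw(x).\]
This gives $m(\xi)\geq1/(NK)$, a contradiction.

As $H$ is connected and $m$ is positive somewhere in $H$, we have $m>0$ in $H$, and so $m\geq0$ on $\partial H$. If $\alpha\cdot\xi=0$, the inequalities $m(\xi)\geq0$ and $m(-\xi)\geq0$ together say that $u(\cdot+\xi)=u$. Thus $u$ is a function of $\alpha\cdot x$. \qed

\section{Proof of Theorem \ref{thm2}}

We construct barriers in the sector $D=\{z\neq0:|\arg z|<\frac{\pi}{2d}\}$, solve the equation between them, and reflect. Below $\|\cdot\|$ is the supremum norm on $\R$, and $B_R$ is the disc of radius $R$ centered at $0$. The constants $c,C>0$ depend only on $d$ and $F$. In particular they do not depend on the parameter $\lambda\geq1$ that we now introduce.

The substitution $u(z)=\lambda^dv(z/\lambda)$ leaves $\varphi$ unchanged and turns \eqref{equation} into
\begin{equation}\label{scaled}
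-\Delta v=f_\lambda(v),\qquad f_\lambda(s):=\lambda^{2-d}f(\lambda^ds).
\end{equation}
Let $\bar F$ be the mean of $F$ over a period. The function $h(s)=\int_0^s(\bar F-F(t))\,dt$ is periodic, and $h''=-f$. Put $h_\lambda(s)=\lambda^{2-3d}h(\lambda^ds)$. Then
\begin{equation}\label{h}
h_\lambda''=-f_\lambda,\qquad
\|h_\lambda\|+\|h_\lambda'\|+\|f_\lambda'\|\,\|h_\lambda\|\leq C\lambda^{-2},
\end{equation}
because the three terms are multiples of $\lambda^{2-3d}$, $\lambda^{2-2d}$ and $\lambda^{4-3d}$, and $d\geq2$.

\medskip

We use polar coordinates centered at $-1$, that is, $z+1=\rho e^{i\omega}$. On $\overline D$ we have $|\omega|\leq\frac{\pi}{2d}$ and $1\leq\rho\leq1+|z|\leq\sqrt2\rho$. Define
\[
\psi=M\rho^{2-d}\cos\big((d-1)\omega\big),\qquad
M=\begin{cases}1+36\|f\|&\mbox{if }d=2,\\ 1&\mbox{if }d\geq3.\end{cases}
\]
Since $\cos((d-1)\omega)\geq\sin\frac{\pi}{2d}\geq\frac1d$, on $\overline D$ we have
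\begin{equation}\label{psi}
\frac Md\rho^{2-d}\leq\psi\leq M\rho^{2-d},\qquad
-\Delta\psi=(2d-3)\frac{\psi}{\rho^2}\geq\frac M2\rho^{-d}.
\end{equation}
The barriers will be small perturbations of $\Phi_\pm:=\varphi\pm\psi$.

\begin{lem}\label{lem1}
On $\overline D\setminus B_1$ we have $|\nabla\Phi_\pm|\geq c\rho^{d-1}$.
\end{lem}

\begin{proof}
We have $|\nabla\varphi|=d|z|^{d-1}$ and $|\nabla\psi|\leq M(d-1)$. This proves the bound for large $|z|$, so it remains to exclude critical points in $\overline D\setminus B_1$. If $d\geq3$, then $M=1$ and $|\nabla\psi|<|\nabla\varphi|$ there. If $d=2$, then $\psi$ is independent of $\rho$, and
\[\rho\,\partial_\rho\Phi_\pm=(x+1)\varphi_x+y\varphi_y=2\varphi+2x>0.\qedhere\]
\end{proof}

Fix a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $0$ near $\overline{B_1}$ and to $1$ outside $B_2$. On $\overline D$ set
\begin{equation}\label{W}
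W_\pm=\Phi_\pm+b_\pm\,h_\lambda(\Phi_\pm),\qquad b_\pm=\frac{\chi}{|\nabla\Phi_\pm|^2},
\end{equation}
with $b_\pm=0$ in $B_1$. By Lemma \ref{lem1} these functions are smooth. They are also even in $y$.

\begin{lem}\label{lem2}
For all sufficiently large $\lambda$, the following hold in $\overline D$:
\begin{gather}
\Delta W_++f_\lambda(W_+)\leq0\leq\Delta W_-+f_\lambda(W_-),\label{subsuper}\\
\varphi-2\psi\leq W_-\leq\varphi\leq W_+\leq\varphi+2\psi.\label{order}
\end{gather}
\end{lem}

\begin{proof}
We omit the subscript $\pm$. By homogeneity of $\varphi$ and $\psi$, $|\nabla^k\Phi|\leq C\rho^{d-k}$ for $k=1,2,3$. Together with Lemma \ref{lem1}, this gives
\begin{equation}\label{b}
|\nabla^kb|\leq C\rho^{2-2d-k},\qquad k=0,1,2.
\end{equation}
Hence $|W-\Phi|\leq C\lambda^{-2}\rho^{2-2d}$. By \eqref{psi} this is at most $\psi$ when $\lambda$ is large, and \eqref{order} follows.

Next we differentiate \eqref{W}. Since $h_\lambda''=-f_\lambda$ and $b|\nabla\Phi|^2=\chi$,
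\begin{equation}\label{identity}
\Delta W+f_\lambda(W)=\pm\Delta\psi+(1-\chi)f_\lambda(\Phi)+E,
\end{equation}
where
\[E=h_\lambda'(\Phi)\big(b\Delta\Phi+2\nabla b\cdot\nabla\Phi\big)+h_\lambda(\Phi)\Delta b+\big(f_\lambda(W)-f_\lambda(\Phi)\big).\]
The last difference is at most $\|f_\lambda'\|\,\|h_\lambda\|\,b$ in absolute value. So \eqref{h} and \eqref{b} give, for large $\lambda$,
\[|E|\leq C\lambda^{-2}\big(\rho^{-d}+\rho^{-2d}+\rho^{2-2d}\big)\leq\frac M4\rho^{-d}.\]
Since $\rho\leq3$ wherever $\chi\neq1$, we also have
\[|(1-\chi)f_\lambda(\Phi)|\leq3^d\lambda^{2-d}\|f\|\,\rho^{-d}\leq\frac M4\rho^{-d}.\]
The second inequality holds by the choice of $M$ if $d=2$, and for large $\lambda$ if $d\geq3$. In view of \eqref{psi}, the sum of these two errors does not exceed $-\Delta\psi$. Now \eqref{subsuper} follows from \eqref{identity}.
\end{proof}

Fix $\lambda=\lambda(d,F)$ as in Lemma \ref{lem2}. The rest is the classical monotone iteration \cite{s}, which we recall. Let $L=\|f_\lambda'\|$, so that $g(s)=f_\lambda(s)+Ls$ is nondecreasing. As $F$ is even, $f_\lambda$ is odd and $g(0)=0$. In $D_R=D\cap B_R$, start from $v_0=W_+$ and solve successively
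\[(-\Delta+L)v_{k+1}=g(v_k),\qquad v_{k+1}-\varphi\in H_0^1(D_R).\]
The function $W_+$ is a supersolution of \eqref{scaled} lying above $\varphi$. Both $W_-$ and $0$ are subsolutions lying below $\varphi$. By induction, the weak maximum principle gives
\[\max\{W_-,0\}\leq v_{k+1}\leq v_k\leq W_+,\]
and by uniqueness each $v_k$ is even in $y$. The sequence is monotone and bounded in $H^1(D_R)$. Its limit $v^R\in\varphi+H^1_0(D_R)$ is thus a weak solution of \eqref{scaled} with the same bounds and the same parity.

Extend $v^R$ to $B_R$ by the rule $v^R(e^{i\pi/d}z)=-v^R(z)$. Because $v^R$ is even in $y$, this is the odd reflection across the nodal rays of $\varphi$, on which $v^R$ vanishes. Since $f_\lambda$ is odd, the extension belongs to $H^1(B_R)$ and solves \eqref{scaled} weakly in $B_R\setminus\{0\}$. A point has zero capacity, so it is a weak solution in $B_R$, and hence a smooth one. It has the symmetries \eqref{sym}, and by \eqref{order} and \eqref{psi},
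\begin{equation}\label{final}
|v^R-\varphi|\leq C(1+|z|)^{2-d}\quad\mbox{in }B_R,
\end{equation}
with $C$ independent of $R$.

By interior estimates, $v^R$ converges in $C^2_{\rm loc}(\R^2)$ along a sequence $R\to\infty$ to an entire solution $v$ of \eqref{scaled}, which inherits \eqref{sym} and \eqref{final}. In $D$ we have $v\geq0$, $v\not\equiv0$ and $(-\Delta+L)v=g(v)\geq0$. The strong maximum principle gives $v>0$ in $D$, so by symmetry $v$ has the sign of $\varphi$ everywhere. Finally, $u(z)=\lambda^dv(z/\lambda)$ is a solution of \eqref{equation} with the same sign and symmetries, and
\[|u(z)-\varphi(z)|\leq C\lambda^d\big(1+|z|/\lambda\big)^{2-d}\leq C\lambda^{2d-2}(1+|z|)^{2-d}.\]
This is \eqref{est}, and the proof of Theorem \ref{thm2} is complete. \qed

\begin{rmk}
Lemma \ref{lem2} does not use the evenness of $F$. That hypothesis enters only through the subsolution $0$ and the reflection. Whether a solution at bounded distance from $\varphi$ exists without it (compare \cite[Remark 1.4]{ww}) is not decided here.
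\end{rmk}

\end{document}
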